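\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\langle X\rangle}
\newcommand{\Q}{\overline{\Phi}}

\title{Cram\'er's moderate deviations for martingales:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ be a martingale whose differences satisfy the conditional Bernstein
condition, and let $\V_n$ be its quadratic characteristic. Fan and Shao
(arXiv:2204.02562) stated a Cram\'er bound for $\PP(X_n/\sqrt{\V_n}>x)$ under a
sub-Gaussian tail condition on $\V_n-1$. We show that this statement is false,
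already at $x=0$. We prove their bound, on its whole range, under the exponential
tail condition that they give as an alternative. Under the sub-Gaussian condition
we prove it with one additional term, and we show that this term cannot be reduced.
The proof rests on one explicit supermartingale. It uses no change of measure and
no Berry--Esseen bound.

\medskip
\noindent\textbf{Keywords:} martingales; Cram\'er's moderate deviations;
Bernstein's condition; supermartingales.
\end{abstract}

\section{Introduction}

Let $S_n$ be a sum of $n$ i.i.d.\ centered random variables with variance
$\sigma^2>0$ and a finite exponential moment. Write $\Phi$ and $\varphi$ for the
standard normal distribution function and density, and put $\Q=1-\Phi$.
By a theorem of Cram\'er \cite{C38},
\[
 \bigg|\ln\frac{\PP(S_n>x\sigma\sqrt n)}{\Q(x)}\bigg|
 =O\Big(\frac{1+x^3}{\sqrt n}\Big),\qquad 0\le x=o(\sqrt n).
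\]
Grama and Haeusler \cite{GH00} obtained a version for martingales with bounded
differences, and Fan, Grama and Liu \cite{FGL13} replaced boundedness by the
conditional Bernstein condition. In both papers the quadratic characteristic is
almost surely close to a constant. The error acquires a term
$(1+x)n^{-1/2}\ln n$, whose logarithm is unavoidable by Bolthausen \cite{B82}.

Fan and Shao \cite{FS22} allowed the quadratic characteristic $\V_n$ of the
martingale $X_n$ to fluctuate. Let $\epsilon$ be the Bernstein constant of the
differences, and suppose that $\V_n-1$ is sub-Gaussian at scale $\delta$. Their main
result, Theorem 2.1 of \cite{FS22}, asserts that for
$0\le x=o(\min\{\epsilon^{-1},\delta^{-1}\})$,
\begin{equation}\label{claim}
 \bigg|\ln\frac{\PP(X_n>x\sqrt{\V_n})}{\Q(x)}\bigg|\le c\,R(x),\qquad
 R(x)=x^3(\epsilon+\delta)+(1+x)\big(\epsilon|\ln\epsilon|+\delta|\ln\delta|\big).
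\end{equation}
Their Remark 2.1 asserts the same under an exponential tail condition at scale
$\delta^2$, a condition that they use again in \cite{FS23}.

Our aim is a simple proof of \eqref{claim}. No proof can cover the statement as
printed, because \emph{under the sub-Gaussian condition \eqref{claim} is false}:
with $\epsilon=\delta\asymp n^{-1/2}$, the error at $x=0$ can be of order
$n^{-1/4}(\ln n)^{1/4}$ rather than $n^{-1/2}\ln n$. We prove \eqref{claim} in full
under the exponential condition. Under the sub-Gaussian condition we prove it with
one more term, which has the best possible order. All references to \cite{FS22} are
to the arXiv text of April 2022; we have not examined its supplement or the journal
version.

The arguments of \cite{GH00,FGL13,FS22} pass to a conjugate measure, estimate the
drift and the cumulant process, and prove a Berry--Esseen bound for the conjugate
martingale. That bound is the long step, and \cite{FS22} leaves it to the supplement;
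see \cite{F19} for the method. The upper and lower estimates are then derived
separately. A different route, through $p$-Wasserstein distances, was recently
taken by Fang, Koike and Su \cite[Section 3.2]{FKS26}. It works in any dimension,
but their Cram\'er bound assumes bounded differences and conditional variances
bounded below, and it loses a logarithmic factor.

Here all of these steps are avoided. One Taylor expansion shows that
\[
 \Phi\Big(\sqrt s-\sqrt{(s-2y)_+}\Big)
\]
is a supermartingale when $s$ is the remaining variance and $y$ is the rescaled
martingale minus a logarithmic drift. This gives an upper bound for the tail at every
real level. The lower bound is the same inequality applied to $-X$.

Several ingredients have precedents. Following $\Phi(y/\sqrt s)$ along a martingale
is the Lindeberg method in the form given by Bolthausen \cite{B82}. Corrected Gaussian
potentials also serve as supermartingales in the work of Ramdas and Martinez-Taboada
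\cite{RM26} on confidence sets. Our function inverts a quadratic correction to the
normal quantile, of the kind familiar from the Cornish--Fisher expansion and
Tusn\'ady's lemma. Lemma \ref{lem:stop} is a one-dimensional martingale analogue of
an inequality of Zaitsev \cite{Z87} for independent sums. The passage from a small
shift and a very small additive error to a relative error is the one used by Fang and
Koike \cite{FK23}. Finally, it is known that an error in $\V_n$ enters Berry--Esseen
bounds through a fractional power \cite{B82,M13}, and our counterexample is in the
spirit of Mourrat's optimality examples \cite{M13}.

Section \ref{sec:main} contains the statements. The supermartingale is constructed in
Section \ref{sec:lem}. Sections \ref{sec:proof} and \ref{sec:ex} prove the bounds and
give the counterexample. The letter $c$ stands for a positive constant that may change
at each occurrence. It is absolute, except in Theorem \ref{th:main}, its corollary and
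Section \ref{sec:proof}, where it may depend on the constant $C$ below.

\section{Main results}\label{sec:main}

Consider martingale differences $(\xi_i,\F_i)_{1\le i\le n}$, with $\F_0$ trivial,
and write
\[
 X_k=\sum_{i=1}^k\xi_i,\qquad \V_k=\sum_{i=1}^k\E(\xi_i^2|\F_{i-1}),
 \qquad 0\le k\le n.
\]
The differences and the numbers $\epsilon,\delta\in(0,\frac12]$ may depend on $n$,
while $C>0$ is fixed. We work with three conditions.
\begin{description}
\item[(A1)] $|\E(\xi_i^k|\F_{i-1})|\le\frac12k!\,\epsilon^{k-2}\E(\xi_i^2|\F_{i-1})$
 for all $k\ge2$ and $1\le i\le n$.
\item[(A2)] $\PP(|\V_n-1|\ge u)\le C\exp\{-u^2\delta^{-2}\}$ for all $u>0$.
\item[(A2$^*$)] $\PP(|\V_n-1|\ge u)\le C\exp\{-u\,\delta^{-2}\}$ for all $u>0$.
\end{description}
The first two are the hypotheses of \cite[Theorem 2.1]{FS22}, and the third is that
of \cite[Remark 2.1]{FS22}. Let $R(x)$ be as in \eqref{claim}, and put
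\[
 Q(x)=(1+x)\,\delta^{1/2}\big(x^2+|\ln\delta|\big)^{1/4}.
\]

\begin{thm}\label{th:main}
Assume (A1). There are $\alpha,c>0$, depending only on $C$, such that for all $x\ge0$
with $(1+x)(\epsilon+\delta)\le\alpha$,
\begin{equation}\label{main}
 \bigg|\ln\frac{\PP(X_n>x\sqrt{\V_n})}{\Q(x)}\bigg|\le
 \begin{cases}
 c\,R(x)&\text{under (A2$^*$)},\\[2pt]
 c\,\big(R(x)+Q(x)\big)&\text{under (A2)}.
 \end{cases}
\end{equation}
The same bounds hold for $\PP(X_n>x)$, and with $-X_n$ in place of $X_n$.
\end{thm}

When $\epsilon,\delta\to0$, as is assumed in \cite{FS22}, the range in Theorem
\ref{th:main} contains $0\le x=o(\min\{\epsilon^{-1},\delta^{-1}\})$. If
$x\ge\delta^{-1/3}$, then $|\ln\delta|\le\delta^{-2/3}\le x^2$, so that
$Q(x)\le3(x^3\delta)^{1/2}\le3x^3\delta$. If $x=o(\delta^{-1/3})$ and $\delta\to0$,
then $Q(x)\to0$. Hence two conclusions of \cite{FS22} survive under (A2).

\begin{corollary}
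Assume (A1) and (A2), with $\epsilon,\delta\to0$. Then \eqref{claim} holds for
$\delta^{-1/3}\le x=o(\min\{\epsilon^{-1},\delta^{-1}\})$. Moreover,
$\PP(X_n>x\sqrt{\V_n})/\Q(x)\to1$ for
$0\le x=o(\min\{\epsilon^{-1/3},\delta^{-1/3}\})$.
\end{corollary}

At every level $x\le\delta^{-1/3}$, the term $Q(x)$ is attained.

\begin{thm}\label{th:ex}
For all $\epsilon,\delta\in(0,\frac12]$ and $0\le x\le\delta^{-1/3}$, there is a
martingale with $n=2\lceil\epsilon^{-2}\rceil$ steps which satisfies (A1), and (A2)
with $C=2$, and for which
\[
 \ln\frac{\PP(X_n>x)}{\Q(x)}\ \ge\ \ln\frac{\PP(X_n>x\sqrt{\V_n})}{\Q(x)}\ \ge\ c\,Q(x).
\]
\end{thm}

\begin{rem}
Take $x=0$ and $\epsilon=\delta\to0$. Then $Q(0)=\delta^{1/2}|\ln\delta|^{1/4}$ and
$R(0)=2\delta|\ln\delta|$, so $Q(0)/R(0)\to\infty$. This disproves Theorems 2.1 and
2.2 and Corollary 2.3 of \cite{FS22} as printed. It also disproves the case
$\lambda=0$ of Lemma 4.5 there, which is the Berry--Esseen bound left to the
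supplement.
\end{rem}

\begin{rem}
The application to elephant random walks in \cite{FS22} goes through (A2$^*$), so the
martingale bound that it invokes is supplied by Theorem \ref{th:main}. The application
to autoregressive processes checks only (A2). We make no claim about the rate stated
there.
\end{rem}

\section{Preliminary lemmas}\label{sec:lem}

We say that a centered random variable $\xi$ with variance $v$ satisfies
$\mathrm B(\epsilon)$ if $|\E\xi^k|\le\frac12k!\,\epsilon^{k-2}v$ for all $k\ge2$.
Under (A1), the conditional law of $\xi_i$ given $\F_{i-1}$ has this property almost
surely. The first lemma collects standard consequences.

\begin{lemma}\label{lem:mom}
Let $\xi$ satisfy $\mathrm B(\epsilon)$, and put $q=|\xi|+\sqrt v$. Then
\[
 v\le12\epsilon^2,\qquad
 \E e^{\lambda\xi}\le e^{\lambda^2v}\ \ \text{for }|\lambda|\le\frac1{2\epsilon},\qquad
 \E\big(q^3e^{q/(4\epsilon)}\big)\le c\,\epsilon v .
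\]
\end{lemma}

\begin{proof}
The first bound follows from $v^2\le\E\xi^4\le12\epsilon^2v$, and the second from
$\E e^{\lambda\xi}\le1+\frac12\lambda^2v\sum_{j\ge0}|\lambda\epsilon|^j$.
By the first bound,
\[
 q^3e^{q/(4\epsilon)}\le c\,\epsilon q^2e^{q/(2\epsilon)}
 \le c\,\epsilon(\xi^2+v)\cosh\frac{\xi}{2\epsilon}.
\]
It remains to note that $\E\cosh\frac{\xi}{2\epsilon}\le e^3$ and
$\E\big(\xi^2\cosh\frac{\xi}{2\epsilon}\big)\le v\sum_{j\ge0}(j+1)(2j+1)4^{-j}$.
\end{proof}

For $s>0$ and $y\in\mathbf R$, define
\[
 G(s,y)=\sqrt s-\sqrt{(s-2y)_+}\,.
\]
This function is nondecreasing in $y$, and
\begin{equation}\label{inv}
 G\big(s,\ g\sqrt s-g^2/2\big)=g\qquad\text{for } g\le\sqrt s .
\end{equation}
The next lemma is the heart of the proof. The third-order Taylor error at the point
$g$ carries a factor $1+g^2$. The quadratic term in \eqref{inv} pays for the $g^2$,
and a drift pays for the $1$.

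\begin{lemma}\label{lem:step}
There is an absolute constant $\beta\in(0,\frac1{20}]$ with the following property.
If $\xi$ satisfies $\mathrm B(\beta)$, $s\ge4$ and $G(s,y)\le\sqrt s/2$, then
\[
 \E\,\Phi\big(G(s-v,\ y+\xi-12v/s)\big)\le\Phi\big(G(s,y)\big).
\]
\end{lemma}

\begin{proof}
Put $g=G(s,y)$, $S=s-2y$ and $\theta=S^{-1/2}$. The hypotheses give $S\ge s/4\ge1$.
Since $g\theta=\theta\sqrt s-1$, we have
\[
 \theta\le1,\qquad \theta\le2/\sqrt s,\qquad |g|\theta\le1 .
\]
Also $v\le12\beta^2\le0.03$. As $3\theta^2\le12/s$, it suffices to prove the lemma
with the smaller drift $3\theta^2v$ in place of $12v/s$. With
$r=2\xi+(1-6\theta^2)v$, the increment of $G$ is then
\begin{equation}\label{incr}
 G(s-v,\ y+\xi-3\theta^2v)-g=\big(\sqrt{s-v}-\sqrt s\big)
 +\big(\sqrt S-\sqrt{(S-r)_+}\big).
\end{equation}
The first bracket is at most $-v/(2\sqrt s)$, and
\[
 \frac1{\sqrt s}=\frac\theta{1+g\theta}
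 =\theta-g\theta^2+\frac{g^2\theta^2}{\sqrt s}
 \ge\theta-g\theta^2+\frac12g^2\theta^3 .
\]
For the second bracket, observe that $1-\sqrt{(1-u)_+}-u/2$ equals
$\frac12(1-\sqrt{1-u})^2$ for $u\le1$ and $1-u/2$ for $u>1$. In both cases its modulus
is at most $\frac12\min\{|u|,u^2\}$. Taking $u=r/S$, we see that the second bracket is
$\frac12\theta r+\rho$, where $|\rho|\le\frac12\min\{\theta|r|,\theta^3r^2\}$.
Thus \eqref{incr} is at most
\[
 T=\theta\xi+\tfrac12g\theta^2v-\big(\tfrac14g^2+3\big)\theta^3v+\rho .
\]
Since $\E r^2\le4v+25v^2\le5v$, we get
\begin{equation}\label{mean}
 \E T\le\tfrac12g\theta^2v-\tfrac14(1+g^2)\theta^3v .
\end{equation}
Let $q=|\xi|+\sqrt v$. Then $|r|\le2q$, and the two bounds on $\rho$ give,
respectively,
\begin{equation}\label{size}
 |T|\le2\theta q,\qquad |T-\theta\xi|\le5(1+|g|)\theta^2q^2 .
\end{equation}
In particular $|gT|\le2q$ and $|g|\,|T^2-\theta^2\xi^2|\le c(1+g^2)\theta^3q^3$.

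Now $|e^{-gu-u^2/2}-1+gu|\le\frac12(1+g^2)u^2e^{|gu|}$ for all real $u$. Together with
\eqref{size}, this yields
\begin{align*}
 \frac{\Phi(g+T)-\Phi(g)}{\varphi(g)}=\int_0^Te^{-gu-u^2/2}\,du
 &\le T-\tfrac12gT^2+(1+g^2)|T|^3e^{|gT|}\\
 &\le T-\tfrac12g\theta^2\xi^2+c(1+g^2)\theta^3q^3e^{2q}.
\end{align*}
By \eqref{mean} and Lemma \ref{lem:mom}, the last line has expectation at most
$(c\beta-\frac14)(1+g^2)\theta^3v$. This is nonpositive if $\beta$ is small enough.
\end{proof}

We apply this up to the time when the quadratic characteristic reaches a level
$t\in(0,1]$. Let
\[
 \tau=\max\{k\le n:\ \V_k\le t\}.
\]
Since $\{\tau\ge k\}=\{\V_k\le t\}\in\F_{k-1}$, this is a stopping time. The event
$\{\V_n\ge t\}=\{\tau<n\}\cup\{\V_\tau=t\}$ belongs to $\F_\tau$. Under (A1), Lemma
\ref{lem:mom} gives
\begin{equation}\label{over}
 0\le t-\V_\tau\le12\epsilon^2\qquad\text{on }\{\V_n\ge t\}.
\end{equation}

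\begin{lemma}\label{lem:stop}
Assume (A1). Let $L\ge1$ and $h=36\beta^{-1}\epsilon\,(L^2+|\ln\epsilon|)$. Then for
every real $z$,
\[
 \PP\big(X_\tau\ge z\sqrt t+h,\ \V_n\ge t\big)\le\Q(z)+e^{-L^2/2}.
\]
\end{lemma}

\begin{proof}
Call the event $A$, and suppose first that $|z|\le L$. Put $a=\epsilon/\beta$, so that
each $\xi_i/a$ satisfies $\mathrm B(\beta)$ conditionally on $\F_{i-1}$. For
$k\le\tau$ define
\[
 s_k=4L^2+\frac{t-\V_k}{a^2},\qquad
 y_k=-z\sqrt{s_0}-\frac{z^2}2+\frac{X_k}a-12\sum_{i=1}^k\frac{s_{i-1}-s_i}{s_{i-1}} .
\]
Then $M_k=\Phi\big(L\wedge G(s_{k\wedge\tau},y_{k\wedge\tau})\big)$ is a
supermartingale. Indeed, let $k\le\tau$. If $G(s_{k-1},y_{k-1})\ge L$, then $M_{k-1}$
has the largest possible value. Otherwise $G(s_{k-1},y_{k-1})<L\le\sqrt{s_{k-1}}/2$,
and Lemma \ref{lem:step} applies conditionally on $\F_{k-1}$. By \eqref{inv},
$M_0=\Q(z)$.

The sum in $y_\tau$ is at most $\ln(s_0/s_\tau)\le\ln(1+a^{-2})\le3|\ln\epsilon|$,
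and $|\sqrt{s_0}-\sqrt t/a|\le2L$. Therefore, on $A$,
\[
 y_\tau\ge h/a-2L^2-L^2/2-36|\ln\epsilon|\ge3L^2 .
\]
On $A$ we also have $s_\tau\le4L^2+12\beta^2\le5L^2$ by \eqref{over}. So
$y_\tau\ge L\sqrt{s_\tau}$, and \eqref{inv} shows that $M_n=\Phi(L)$ on $A$. Hence
$\Phi(L)\PP(A)\le\E M_n\le\Q(z)$, which implies $\PP(A)\le\Q(z)+\Q(L)$.

For $z<-L$ the last inequality is trivial. For $z>L$, the case $z=L$ gives
$\PP(A)\le2\Q(L)$. Since $2\Q(L)\le e^{-L^2/2}$, the lemma follows.
\end{proof}

It remains to pass from $\tau$ to $n$. Let $\mathcal E$ be a standard exponential
variable, independent of $\F_n$.

\begin{lemma}\label{lem:win}
Assume (A1). Let $L$ and $h$ be as in Lemma \ref{lem:stop}, and let $0<w\le\frac12$
and $0<\lambda\le1/(2\epsilon)$. Put
\[
 W=\{|\V_n-1|\le w\},\qquad m=\lambda(2w+12\epsilon^2),\qquad
 H=2(h+m+\mathcal E/\lambda).
\]
Then for every real $z$,
\[
 \PP\big(X_n\ge z\sqrt{1-w},\ W\big)\le\E\,\Q(z-H)+e^{-L^2/2}.
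\]
\end{lemma}

\begin{proof}
Take $t=1-w$. By Lemma \ref{lem:mom}, $Z_k=\exp\{\lambda X_k-\lambda^2\V_k\}$ is a
supermartingale, so $\E(Z_n/Z_\tau|\F_\tau)\le1$. On $W$ we have $\V_n\ge t$ and,
by \eqref{over}, $Z_n/Z_\tau\ge e^{\lambda(X_n-X_\tau-m)}$. Markov's inequality gives
\[
 \PP\big(X_n\ge z\sqrt t,\ W\,\big|\,\F_\tau\big)
 \le\mathbf 1_{\{\V_n\ge t\}}\min\big\{1,\ e^{-\lambda(z\sqrt t-X_\tau-m)}\big\}.
\]
Since $\min\{1,e^{-\lambda u}\}=\PP(\mathcal E/\lambda\ge u)$, the right side has
expectation
\[
 \PP\big(X_\tau\ge z\sqrt t-m-\mathcal E/\lambda,\ \V_n\ge t\big).
\]
Apply Lemma \ref{lem:stop} for each value of $\mathcal E$, and use $1/\sqrt t\le2$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The hypotheses are invariant under $X\mapsto-X$. So it is enough to estimate
$p=\PP(X_n>xD)$, where $D$ is either $\sqrt{\V_n}$ or $1$. Put
$\ell=x^2+|\ln\delta|$, and choose
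\[
 w=\begin{cases}4\delta^2\ell&\text{under (A2$^*$)},\\
 2\delta\sqrt\ell&\text{under (A2)},\end{cases}
 \qquad L^2=8x^2+2|\ln\epsilon|,\qquad
 \lambda=4(1+x)+\frac1{\sqrt w+4\epsilon}.
\]
Note that $L\ge1$ and $\delta\sqrt\ell\le\alpha+\sqrt\alpha$. For small $\alpha$ we
thus have $w\le2\delta\sqrt\ell\le\frac12$ and
$\lambda\epsilon\le4\alpha+\frac14\le\frac12$, so Lemma \ref{lem:win} is available.
In both cases $\PP(W^c)\le Ce^{-4\ell}$, whence
\begin{equation}\label{eta}
 \eta:=e^{-L^2/2}+\PP(W^c)\le(\epsilon+C\delta)\,e^{-4x^2}.
\end{equation}

On $W$ we have $\sqrt{1-w}\le D\le(1+2w)\sqrt{1-w}$. We use Lemma \ref{lem:win} twice:
for $X$ with $z=x$, which bounds $p$, and for $-X$ with $z=-(1+2w)x$, which bounds
$1-p$. The result is
\begin{equation}\label{sand}
 \E\,\Q(x+2xw+H)-\eta\ \le\ p\ \le\ \E\,\Q(x-H)+\eta .
\end{equation}

Let $\mu=2xw+\E H=2(xw+h+m+1/\lambda)$. From the definitions,
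\begin{align}
 \mu&\le c\big(\epsilon(x^2+|\ln\epsilon|)+(1+x)w+\sqrt w\big)\notag\\
 &\le c\big(\epsilon(x^2+|\ln\epsilon|)+\delta\ell+\sqrt w\big),\label{mu}
\end{align}
where the second line uses $1+x\le c\sqrt\ell$ and $w\le2\delta\sqrt\ell$. In
particular $\mu\le1+x$ if $\alpha$ is small.

The standard bound $\varphi(u)/\Q(u)\le1+u_+$ shows that
$\Q(x-H)\le\Q(x)e^{(1+x)H}$. Since $2(1+x)/\lambda\le\frac12$, it follows that
\[
 \frac{\E\,\Q(x-H)}{\Q(x)}\le\frac{e^{2(1+x)(h+m)}}{1-2(1+x)/\lambda}\le e^{2(1+x)\mu}.
\]
The function $\Q$ is convex on $[0,\infty)$. By Jensen's inequality and the same
standard bound,
\[
 \E\,\Q(x+2xw+H)\ge\Q(x+\mu)\ge\Q(x)\,e^{-2(1+x)\mu}.
\]
Moreover $\Q(x+\mu)\ge\Q(1+2x)\ge\varphi(2+2x)\ge c\,e^{-4x^2}$. So \eqref{eta} gives
$\eta\le\kappa\,\Q(x+\mu)$, where $\kappa=c(\epsilon+\delta)\le\frac12$ for small
$\alpha$. Now \eqref{sand} becomes
\[
 (1-\kappa)\,e^{-2(1+x)\mu}\le\frac p{\Q(x)}\le(1+\kappa)\,e^{2(1+x)\mu}.
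\]
Taking logarithms and using \eqref{mu}, we obtain
\[
 \Big|\ln\frac p{\Q(x)}\Big|\le2(1+x)\mu+2\kappa\le c\big(R(x)+(1+x)\sqrt w\big).
\]
Under (A2), $(1+x)\sqrt w=\sqrt2\,Q(x)$. Under (A2$^*$),
$(1+x)\sqrt w\le c(1+x)\delta\ell\le cR(x)$. This proves \eqref{main}. \qed

\section{Proof of Theorem \ref{th:ex}}\label{sec:ex}

We run a Gaussian random walk up to variance $1$, and let it continue for a short time
only if it has ended just below $x$. Put
\[
 \ell=x^2+|\ln\delta|,\qquad b=\big(\tfrac12\delta\sqrt\ell\big)^{1/2},\qquad
 N=\lceil\epsilon^{-2}\rceil,\qquad n=2N .
\]
Since $\ell\le2\delta^{-2/3}$, we have $b\le\delta^{1/3}\le1$ and $xb\le1$. Let
$\zeta_1,\dots,\zeta_n$ be independent standard normal variables, with their natural
filtration, and define
\[
 \xi_i=\frac{\zeta_i}{\sqrt N}\quad(i\le N),\qquad A=\{x-b<X_N\le x\},\qquad
 \xi_i=\mathbf 1_A\frac{b\,\zeta_i}{\sqrt N}\quad(i>N).
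\]
Each $\xi_i$ is conditionally centered normal with variance at most $\epsilon^2$, so
(A1) holds.

The variable $X_N$ is standard normal, and
$\varphi(x-u)=\varphi(x)e^{xu-u^2/2}$. Hence
\[
 e^{-1/2}\,b\,\varphi(x)\le\PP(A)\le e\,b\,\varphi(x).
\]
In particular,
\[
 \PP(A)\le2\delta^{1/3}e^{-x^2/2}\le2e^{-\ell/4}=2\exp\{-b^4\delta^{-2}\}.
\]
As $\V_n=1+b^2\mathbf 1_A$, condition (A2) holds with $C=2$.

If $X_N>x$, then $X_n=X_N$ and $\V_n=1$. On $A$ we have $X_n=X_N+b\zeta$, where
$\zeta=N^{-1/2}\sum_{i>N}\zeta_i$ is standard normal and independent of $X_N$. On
$A\cap\{\zeta\ge2\}$, therefore, $X_n>x+b\ge x\sqrt{1+b^2}$. Using
$(1+x)\Q(x)\le3\varphi(x)$, we conclude that
\[
 \frac{\PP(X_n>x\sqrt{\V_n})}{\Q(x)}\ge1+\frac{\Q(2)\,\PP(A)}{\Q(x)}\ge1+c(1+x)b .
\]
Because $(1+x)b\le2$, the logarithm of the right side is at least a constant multiple
of $(1+x)b=Q(x)/\sqrt2$. The other inequality of the theorem follows from
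$\V_n\ge1$. \qed

\begin{thebibliography}{99}

\bibitem{B82} E. Bolthausen. Exact convergence rates in some martingale central limit
theorems. \emph{Ann. Probab.} \textbf{10} (1982), 672--688.

\bibitem{C38} H. Cram\'er. Sur un nouveau th\'eor\`eme-limite de la th\'eorie des
probabilit\'es. \emph{Actualit\'es Sci. Indust.} \textbf{736} (1938), 5--23.

\bibitem{F19} X. Fan. Exact rates of convergence in some martingale central limit
theorems. \emph{J. Math. Anal. Appl.} \textbf{469} (2019), 1028--1044.

\bibitem{FGL13} X. Fan, I. Grama and Q. Liu. Cram\'er large deviation expansions for
martingales under Bernstein's condition. \emph{Stochastic Process. Appl.}
\textbf{123} (2013), 3919--3942.

\bibitem{FS22} X. Fan and Q.-M. Shao. Cram\'er's moderate deviations for martingales
with applications. arXiv:2204.02562 (April 2022). Journal version:
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{60} (2024), no.~3.

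\bibitem{FS23} X. Fan and Q.-M. Shao. Self-normalized Cram\'er type moderate
deviations for martingales and applications. arXiv:2309.05266 (2023).

\bibitem{FK23} X. Fang and Y. Koike. From $p$-Wasserstein bounds to moderate
deviations. \emph{Electron. J. Probab.} \textbf{28} (2023).

\bibitem{FKS26} X. Fang, Y. Koike and Z.-Y. Su. Martingale central limit theorems in
$p$-Wasserstein distance. arXiv:2609.11557 (2026).

\bibitem{GH00} I. Grama and E. Haeusler. Large deviations for martingales via
Cram\'er's method. \emph{Stochastic Process. Appl.} \textbf{85} (2000), 279--293.

\bibitem{M13} J.-C. Mourrat. On the rate of convergence in the martingale central
limit theorem. \emph{Bernoulli} \textbf{19} (2013), 633--645.

\bibitem{RM26} A. Ramdas and D. Martinez-Taboada. Gaussian-efficient nonasymptotic
confidence sets for unbounded means. arXiv:2610.42058 (2026).

\bibitem{Z87} A. Yu. Zaitsev. On the Gaussian approximation of convolutions under
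multidimensional analogues of S.\,N. Bernstein's inequality conditions.
\emph{Probab. Theory Related Fields} \textbf{74} (1987), 535--566.

\end{thebibliography}
\end{document}
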